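# A vanishing fraction of contrarians or inhibitors synchronizes a small-world network of phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conformist–contrarian and excitatory–inhibitory Kuramoto models of $N$ identical oscillators started from uniformly random phases. Simulations have indicated that a few contrarians or inhibitors raise the order parameter of a Watts–Strogatz network. We prove that at large degree the rise can be the largest possible, from $o(1)$ to $1-o(1)$. This holds in both models, for every fixed ratio of negative to positive coupling, with a fraction of contrarians or inhibitors of order $\log\log N/\log N$. They are placed at random, except that one short arc of the ring is left free of them. On the same networks, the same fraction spread over the whole ring leaves the order parameter at $o(1)$. The enhancement follows from a spectral criterion for synchronization that applies to general networks of large degree.

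## I. INTRODUCTION

The Kuramoto model [1] is the standard description of synchronization among phase oscillators, and its behavior on networks has been studied extensively [2]. Even identical oscillators can fail to synchronize. A ring supports stable twisted states labeled by a winding number [3], and there is evidence that on the nearest-neighbor ring this number freezes early in the evolution [4]. When the ring is rewired into a Watts–Strogatz (WS) small-world network [5], the twists survive as defects, which moderate noise can remove [6].

Rigorous results on global synchronization mostly concern attractive networks with no stable defects, such as very dense graphs [7] and expanders [8]. Hong and Strogatz introduced negative couplings through contrarian [9] and inhibitory [10] oscillators with all-to-all interactions. Later work analyzed the states of signed networks and their stability [11]. Leyva *et al.* found numerically that sparse repulsive links improve the synchrony of nonidentical neurons [12].

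The closest work is that of Nikfard, Hematyar Tabatabaei and Shahbazi [13]. They simulated both models on WS networks with $1000$ nodes and mean degree $10$. The stationary order parameter first rose and then fell as randomly placed contrarians or inhibitors were added, which they attributed to a weakening of the defects. To our knowledge, no proof of such an enhancement has been given for any family of WS networks.

In this work we prove one, with the same equations, initial distribution and observable. For example, take degree $2N/(\log N)^{3/4}$ and rewiring probability $(\log N)^{-4}$. Without negative oscillators the order parameter tends to $0$. With a vanishing fraction of them, kept out of one short arc, it tends to $1$. The arc orders first and imposes its phase on the rest, as in the inhomogeneous Kibble–Zurek mechanism [14]. Our results require large degree and do not cover the sparse networks simulated in [13].

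Section II defines the models and proves four lemmas. Section III treats general networks and then small-world networks. Section IV concludes.

## II. MODEL AND METHOD

Let $a_{ij}$ be the adjacency matrix of a connected network, $k_i$ the degrees, and $P_{ij}=a_{ij}/k_i$. Fix $Q>0$ and let $I$ be the set of negative oscillators. Put $\lambda_j=-Q$ for $j\in I$ and $\lambda_j=1$ otherwise. We work in the rotating frame and measure synchrony by $r(t)=|N^{-1}\sum_je^{i\theta_j(t)}|$.

### A. Conformist–contrarian model

The sign of the coupling belongs to the receiver:
$$\dot\theta_i=\lambda_i\sum_jP_{ij}\sin(\theta_j-\theta_i).\tag{1}$$
The ordered state is the $\pi$-state, with the two groups in antiphase. Its order parameter is $r_*=1-2|I|/N$.

### B. Excitatory–inhibitory model

The sign belongs to the sender:
$$\dot\theta_i=\sum_jP_{ij}\lambda_j\sin(\theta_j-\theta_i).\tag{2}$$
The ordered state is in phase, with $r_*=1$.

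Put $u_j=e^{i\theta_j}$, except that $u_j=-e^{i\theta_j}$ for the contrarians of Eq. (1). Both models become
$$\dot u_j=\frac{\mu_j}{2}\,(h_j-\bar h_ju_j^2),\qquad h_i=\sum_jP_{ij}w_ju_j .\tag{3}$$
Here $(w_j,\mu_j)=(1,1)$ off $I$ and $(w_j,\mu_j)=(-\omega,\mu)$ on $I$. We have $(\omega,\mu)=(1,Q)$ for Eq. (1) and $(\omega,\mu)=(Q,1)$ for Eq. (2). In both cases $w_j\mu_j=\lambda_j$.

### C. Method

We assume $K\le k_i\le4K$ and write
$$L=N/K\le N^{1/100},\qquad \tau=\log N .$$
Node $j$ belongs to $I$ with probability $p_j\le p\le p_0$, where $p_0$ is small and depends only on $Q$. The initial phases are uniform, and all these choices are independent.

"Whp" means with probability tending to $1$ as $N\to\infty$. Positive constants $c,C$ depend only on $Q$ and may change between lines. The symbol $\|\cdot\|$ denotes the supremum norm and its operator norm. Derivatives of maxima and minima are one-sided.

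Let $W=\operatorname{diag}(1-(1+Q)p_j)$ and $M=PW$. This nonnegative matrix is self-adjoint for $\langle f,g\rangle=\sum_jk_jW_j\bar f_jg_j$. Its eigenvalues are $\gamma=\gamma_1>\gamma_2\ge\cdots$, with $0.9\le\gamma\le1$. Let $\psi$ be its Perron vector, with $\max\psi=1$, and put $\kappa=1/\min\psi$. Positivity gives
$$\|e^{tM/2}\|\le\kappa e^{\gamma t/2}.\tag{4}$$

**Lemma 1.** *Let $Z$ be the diagonal matrix with entries $\lambda_j-W_j$, or $\lambda_ju_j(0)^2$, or $1_I(j)-p_j$. Whp $\|h(0)\|\le C\sqrt{\tau/K}$ and*
$$\|PZ\mathbf 1\|,\ \|PZP\|\le K^{-1/3},\qquad \|PZh(0)\|,\ \|PZ\bar h(0)\|\le K^{-5/6}.$$

*Proof.* The entries of $Z$ are independent, bounded and centered. Hoeffding's inequality and a union bound control $h(0)$ and $PZ\mathbf 1$. They also give $|(PZP)_{il}|\le C\sqrt{\tau N_{il}}/K^2$, where $N_{il}$ counts common neighbors.

Since $\sum_lN_{il}\le16K^2$, each row of $PZP$ has $\ell^1$ norm at most $C\sqrt{\tau L/K}$ and $\ell^2$ norm at most $C\sqrt\tau/K$. Condition on $I$ and on all $u_l(0)^2$. This fixes $Z$ and leaves the signs of the $u_l(0)$ independent and fair. Hoeffding's inequality bounds the last two quantities by $C\tau/K$. ∎

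Put $\mu_+=1$ and $\mu_-=\mu$. Using the actual field $h$, define
$$\dot z_j^\pm=\frac{\mu_\pm}{2}\big(h_j-\bar h_j(z_j^\pm)^2\big),\qquad z_j^\pm(0)=0,$$
$$H(t)=\int_0^th\,ds,\qquad X(t)=\int_0^t\|h\|\,ds .$$
Then $|z_j^\pm|\le\min(1,\mu_\pm X/2)$. The next lemma is a finite-network form of the Ott–Antonsen closure and rests on the Möbius structure of Eq. (3) [15]. Its proof uses Maurey's sampling argument [16].

**Lemma 2.** *There is $c_1>0$ such that whp, for all $i$ and all $t\le\tau^2$ with $X(t)\le c_1\tau$,*
$$h_i=\sum_jP_{ij}\big[(1-p_j)z_j^+-\omega p_jz_j^-\big]+O(K^{-1/20}),$$
$$(Pu)_i=\sum_jP_{ij}\big[(1-p_j)z_j^++p_jz_j^-\big]+O(K^{-1/20}).$$

*Proof.* Let $\varepsilon=K^{-1/10}$ and $\|v\|\le C$. Sample $n=\lceil CL^2\tau/\varepsilon^2\rceil$ uniform indices $j_s$. By Hoeffding's inequality, some sample satisfies
$$\Big\|Pv-\frac Nn\sum_sP_{\cdot j_s}v_{j_s}\Big\|\le\varepsilon .$$
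Round the $v_{j_s}$ to a grid of mesh $\varepsilon/L$. Since $\|\dot h\|\le C$, we can repeat this on time steps of length $\varepsilon$. Every possible path $h$ is therefore within $C\varepsilon$ of a member of a finite family $\mathcal F$ of piecewise constant fields. This family depends only on the network, and $\log|\mathcal F|\le CL^2\tau^4\varepsilon^{-3}\le K^{1/2}$.

Fix $\tilde h\in\mathcal F$ and drive the equations for $u_j$ and $z_j^\pm$ by $\tilde h$. The resulting $\tilde u_j$ are independent. The flow consists of Möbius automorphisms of the disc, so by the mean value property the mean of $\tilde u_j$, given its type, is $\tilde z_j^\pm$.

By Hoeffding's inequality, each claimed formula holds for the driven variables except with probability $4e^{-cK^{0.9}}$. Take a union bound over $\mathcal F$, $i$ and the time grid. Finally, Gronwall's inequality bounds the difference between actual and driven variables by $C\varepsilon\tau^2e^{CX(t)}$. This is at most $K^{-1/20}$ for small $c_1$. ∎

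The early growth is linear. Define
$$H^{\rm lin}(t)=\int_0^te^{sM/2}h(0)\,ds,\qquad B(t)=\kappa\sqrt{\tau/K}\,e^{\gamma t/2}.$$

**Lemma 3.** *Let $T\le\tau^2$ and $B=B(T)$, and suppose $\kappa(B+K^{-1/4})\to0$. Whp $X(T)\le CB$, and at time $T$*
$$\|H-H^{\rm lin}\|+\|z^\pm-\mu_\pm H^{\rm lin}/2\|\le C\kappa B(B+K^{-1/4}).$$

*Proof.* Integrating the equations gives
$$u_j(t)-u_j(0)=\tfrac{\mu_j}{2}\big(H_j-\bar H_ju_j(0)^2\big)+O(X^2),\qquad z^\pm=\tfrac{\mu_\pm}2H+O(X^2).$$
Also $H=th(0)+Pg$ with $\|g\|\le CtX$. Substituting into the definition of $h$ and applying Lemma 1, we get
$$\dot H=h(0)+\tfrac12MH+E,\qquad\|E\|\le C\big(X^2+tK^{-5/6}+tK^{-1/3}X\big).$$
The vector $H^{\rm lin}$ solves this equation with $E=0$, and $\|\dot H^{\rm lin}\|\le C'B(t)$ by Eq. (4).

While $X(t)\le6C'B(t)$, Duhamel's formula and Eq. (4) give
$$\|H-H^{\rm lin}\|\le C\kappa\big(B(t)^2+t^2K^{-1/3}B(t)\big)=o(B(t)).$$
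Then $\|h\|\le2C'B(t)$, so $X(t)\le5C'B(t)$. The assumed bound therefore persists up to $T$. ∎

Equation (3) is not a gradient descent, because the negative oscillators climb the natural energy. We correct the energy as is done for gradient descent–ascent dynamics [17]. Put
$$D(u)=\sum_{\rm links}|u_i-u_j|^2,\qquad v_i(u)=\sum_jP_{ij}|u_j-(Pu)_i|^2=1-|(Pu)_i|^2 .$$

**Lemma 4.** *Suppose that $\max_iv_i(u)\le D(u)/\Theta+o(1)$ for every configuration $u$. Whp, if $D(u(T))+K^{7/4}=o(\Theta)$ at some time $T$, then*
$$D(u(t))\le C\big[D(u(T))+K^{7/4}\big]\qquad\text{for all }t\ge T,$$
*and every limit point of the trajectory is an equilibrium.*

*Proof.* By Lemma 1, at most a fraction $p+K^{-1/3}$ of each neighborhood lies in $I$. Hence $m_i=\sum_jP_{ij}w_j\in[3/4,1]$. Moreover $h_i=m_i(Pu)_i+O(\sqrt{v_i})$. On the set $\Omega=\{\max_iv_i\le c\}$ we thus have $1/2\le|h_i|\le2$, and $\hat h_i=h_i/|h_i|$ satisfies $|\hat h_i-(Pu)_i|^2\le Cv_i$. On $\Omega$ define
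$$V=\sum_{\rm links}w_iw_j|u_i-u_j|^2+C_V\sum_{i\in I}k_i|u_i-\hat h_i|^2,$$
where $C_V=\max\{2+2\omega,(4Q+4)/\mu\}$.

Let $F_i=\operatorname{Im}(h_i\bar u_i)$, so that $\dot\theta_i=\mu_iF_i$. The first sum has derivative $-2\sum_ik_i\lambda_iF_i^2$. For $i\in I$,
$$\frac d{dt}|u_i-\hat h_i|^2=\frac{2F_i}{|h_i|}\Big(\operatorname{Im}\frac{\dot h_i}{h_i}-\mu F_i\Big)\le-\frac\mu2F_i^2+\frac{32}{\mu}|\dot h_i|^2 .$$
Since $|\dot h_i|^2\le\sum_jP_{ij}\lambda_j^2F_j^2$,
$$\sum_{i\in I}k_i|\dot h_i|^2\le C(p+K^{-1/3})\sum_jk_jF_j^2 .$$
For small $p_0$ we conclude that $\dot V\le-\sum_ik_iF_i^2$.

Next we compare $V$ with $D$. We have
$$\sum_jP_{ij}|u_i-u_j|^2=|u_i-(Pu)_i|^2+v_i\le2|u_i-\hat h_i|^2+Cv_i .$$
The equality gives $V\le CD$. The inequality, with $C_V\ge2+2\omega$, gives $V\ge D-C\sum_{i\in I}k_iv_i$. With $Z=\operatorname{diag}(1_I-p_j)$,
$$\sum_{i\in I}k_iv_i=\sum_ip_ik_iv_i+\sum_jk_j\big[(PZ\mathbf 1)_j-\bar u_j(PZPu)_j\big]\le2pD+CK^{2/3}N .$$
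Therefore $D/2-K^{7/4}\le V\le CD$ on $\Omega$.

As $V$ decreases, the stated bound holds while $u\in\Omega$. That bound forces $\max_iv_i=o(1)$, so $u$ never leaves $\Omega$. Finally, each $F_i$ is Lipschitz and square integrable in time, so $F_i\to0$. ∎

## III. RESULTS AND DISCUSSION

### A. General network

The network orders whenever one mode outgrows all the others before the phases saturate.

**Theorem 1.** *There are $p_0,C_0>0$, depending only on $Q$, with the following property. Put $\Delta=\min(\gamma_1-\gamma_2,1/2)$ and $R=\kappa L\tau$. If*
$$\Delta\log N\ge C_0\log R,$$
*then in both models, whp, $|r(t)-r_*|\le CR^{-2}$ for all $t\ge2\log N$.*

*Proof.* We choose in turn a small $\varepsilon\le1/20$, a small $p_0$, a large $m_0$ and a large $C_0$. Put $b=R^{-m_0}$. Because $R\le N^{1/(2C_0)}$, we may assume that $K^{-1/20}\le b^2$ and $R^6\le K^{1/4}$. Define $T_0$ by $B(T_0)=b$. Then $\tau/2\le T_0\le1.2\tau$.

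*Step 1: selection of the Perron mode.* Write $h(0)=\xi\psi+h^\perp$ with $\langle\psi,h^\perp\rangle=0$. Then
$$\xi=\frac{\gamma}{\langle\psi,\psi\rangle}\sum_jk_j\psi_jw_ju_j(0),$$
and every coefficient has modulus at least $c/(\kappa N)$.

Erdős's inequality [18] says that a sum of $n$ fair independent signs, with coefficients of modulus at least $x$, falls in an interval of length $2x$ with probability at most $C/\sqrt n$. Whp half of the initial phases have $|\operatorname{Re}u_j(0)|\ge1/2$. Conditioning on the squares $u_j(0)^2$, we obtain whp
$$|\xi|\ge\frac1{\kappa\tau\sqrt N}\ge\frac1{R\sqrt K}.$$
Rotate all phases so that $\xi>0$.

For the other modes use $\|h^\perp\|\le(1+\kappa)\|h(0)\|$, $\|Mf\|\le K^{-1/2}\|f\|_2$, and
$$e^{sM/2}h^\perp=h^\perp+\tfrac12M\int_0^se^{s'M/2}h^\perp\,ds'.$$
The spectral theorem gives $\|e^{sM/2}h^\perp\|\le CRK^{-1/2}e^{(\gamma-\Delta)s/2}$. Their contribution to $H^{\rm lin}(T_0)$ is thus at most $CRb\,e^{-\Delta\tau/4}\le b^2$. By Lemma 3, $X(T_0)\le Cb$, and each $H_j(T_0)$ lies within $CRb^2$ of a real number at least $bR^{-3}$.

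*Step 2: saturation.* Put $A_j=\operatorname{Re}H_j$ and $\zeta_j^\pm=\tanh(\mu_\pm A_j/2)$. Let
$$Y=\|z^+-\zeta^+\|+p\omega\|z^--\zeta^-\|+CK^{-1/20}.$$
Then $Y(T_0)\le CRb^2$. By Lemma 2,
$$\Big|h_i-\sum_jP_{ij}\big[(1-p_j)\zeta_j^+-\omega p_j\zeta_j^-\big]\Big|\le Y,\tag{5}$$
so $\|\operatorname{Im}h\|\le Y$.

Write $s=t-T_0$ and consider $0\le s\le s_1=2(1+4\varepsilon)\log(1/b)$. Lemma 2 applies throughout, because $X\le Cm_0\log R\le c_1\tau$. For small $p_0$ it gives $\dot X\le(1+\varepsilon)X/2+CK^{-1/20}$. Hence $X\le Cbe^{(1+\varepsilon)s/2}$.

Dropping indices, we have
$$\frac d{dt}(z-\zeta)=\frac{\mu_\pm}2\Big[i(1+z^2)\operatorname{Im}h-(z+\zeta)(z-\zeta)\operatorname{Re}h\Big].$$
The quantities $|z|$, $|\zeta|$ and $|h|$ are at most $C\min(1,X)$. Therefore
$$\dot Y\le\Big[\frac{1+\varepsilon}2+C\min(1,X)^2\Big]Y .$$
The bound on $X$ shows that $\int_0^{s_1}\min(1,X)^2ds\le C+10\varepsilon\log(1/b)$. Choosing $\varepsilon$ small, we get
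$$Y\le CRb^{1.9}e^{s/2}.\tag{6}$$

Let $A_*=\min_jA_j$. For $x\ge0$ we have $\tanh(\mu x)\le\max(1,\mu)\tanh x$. For small $p_0$, Eq. (5) then gives $\dot A_*\ge(1-\varepsilon/2)\tanh(A_*/2)-Y$. While $Y\le(\varepsilon/2)\tanh(A_*/2)$, it follows that
$$\sinh(A_*/2)\ge cbR^{-3}e^{(1-\varepsilon)s/2}.\tag{7}$$
Equations (6) and (7) imply $Y/\tanh(A_*/2)\le CR^4b^{0.9-4\varepsilon}=o(1)$. So Eq. (7) holds up to $s_1$.

At $T_1=T_0+s_1\le2\tau$ we have $\sinh(A_*/2)\ge cR^{-3}b^{-2\varepsilon}$ and $Y\le CRb^{0.7}$. For large $m_0$, Lemma 2 gives $(Pu)_i=1+O(R^{-7})$ for every $i$. Summing over $i$,
$$D(u(T_1))\le2\sum_jk_j|u_j-1|^2\le CKNR^{-7}\le CK^2R^{-6}.$$

*Step 3: all later times.* Apply the spectral gap of $M$ to the vector $(\psi_ju_j)$. If $u_{\rm av}$ is the mean of $u$, then
$$D(u)\ge\sum_{\rm links}W_iW_j\psi_i\psi_j|u_i-u_j|^2\ge\Delta\min_{y\in\mathbb C}\sum_jk_jW_j\psi_j^2|u_j-y|^2\ge\frac K{2R^2}\|u-u_{\rm av}\|_2^2 .$$
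Here we used $\Delta\ge1/\tau$. Since $v_i\le\|u-u_{\rm av}\|_2^2/K$, Lemma 4 applies with $\Theta=K^2/(2R^2)$. Thus $N^{-1}\|u-u_{\rm av}\|_2^2\le CR^{-4}$ for all $t\ge T_1$. Undoing the sign change of the contrarians gives the claim. ∎

For uniform placement we have $\kappa=1$. On a dense random network $\Delta$ is also of order one, so Theorem 1 gives $r\approx1-2p$ for Eq. (1) and $r\approx1$ for Eq. (2). These are the small-$p$ laws seen numerically on random networks in [13].

### B. Small-world network

Start from a ring on which each node is joined to $K$ nodes on each side. With probability $\beta$, replace each link $\{i,i+d\}$, $1\le d\le K$, by a link from $i$ to a uniformly chosen node not adjacent to $i$. Probabilities now include the choice of this network.

**Theorem 2.** *Fix $Q>0$ and either model.*

*(a) There are $s_0,c,C>0$, depending only on $Q$, with the following property. Suppose that*
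$$C\max(\beta,L^{-2})\le p\le c,\qquad p\log N\ge C\big[\log\log N+\min\{L,\log(L/\beta)\}\big].$$
*Let $S$ be an arc of $\lfloor s_0K/\sqrt p\rfloor$ nodes. Take $p_j=0$ on $S$ and $p_j=p$ elsewhere. Then whp $r(t)=r_*+O(\tau^{-2})$ for all $t\ge2\log N$.*

*(b) Fix $\delta>0$. Suppose that $\tau^{1/2+\delta}\le L\le\tau^{1-\delta}$ and $\beta\le\tau^{-4}$. Take $p_j=p$ at every node, with $0\le p\le\tau^{-1/2}$. Then $\limsup_{t\to\infty}r(t)$ tends to $0$ in probability.*

For a concrete comparison, take $L=\tau^{3/4}$, $\beta=\tau^{-4}$ and $p=C'\log\tau/\tau$ with $C'$ large. The network is a small world: whp its clustering coefficient tends to $3/4$ and its diameter is at most $3$, while the unrewired ring has diameter about $L/2$. The arc holds a vanishing fraction of the nodes. The long-time order parameter is whp as follows.

| Negative oscillators | Order parameter |
|---|---|
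| none | $o(1)$ |
| fraction $p$, placed uniformly | $o(1)$ |
| fraction $p$, placed outside $S$ | $1-o(1)$ |

As $p$ increases further, up to $c$, part (a) gives $r=1-2p+o(1)$ for Eq. (1). The dependence on $p$ is therefore nonmonotonic, as in [13], with a peak of height $1-o(1)$. Part (a) also covers small fixed $p$ and $\beta\le p/C$, with $L$ as large as a small power of $N$.

We use three facts about the network. The first two hold whp by Chernoff bounds.

**(W1)** Every node loses and gains at most $C(\beta K+\tau)$ links. Indeed, each of the $NK$ rewiring trials hits a given node with conditional probability at most $2\beta/N$ while all degrees are below $4K$.

**(W2)** If $\beta K/L\ge\tau^2$, every node has at least $c\beta K/L$ links into every arc of $\lfloor K/2\rfloor$ nodes. If half of the arc consists of its ring neighbors, use (W1). Otherwise, until it has $K/8$ shortcuts into the arc, each of its $K$ trials creates one with probability at least $c\beta/L$.

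**(W3)** Let $S$ be an arc with $|S|\ge K$. Let $f_S$ be the mean of $f$ on $S$, and let $D_S$ be the sum of $|f_i-f_j|^2$ over the links of the unrewired ring inside $S$. Then
$$\sum_{j\in S}|f_j-f_S|^2\le C|S|^2K^{-3}D_S(f).$$
To see this, cut $S$ into blocks of between $K/4$ and $K/2$ nodes. Any two adjacent blocks form a clique. This bounds the variance within blocks and the differences of adjacent block means. Then apply the Poincaré inequality for a path to the means.

*Proof of Theorem 2(a).* Put $\rho=(1+Q)p$ and $\beta'=\beta+\tau/K$. The hypotheses make $L$ at most a small power of $N$, and $\beta'/p$ as small as we wish. Write $|f|_k^2=\sum_jk_jf_j^2$, and $|f|_S^2$ for the same sum over $S$. The eigenvalues of $M$ are the min–max values of
$$(1-\rho)\,\frac{|f|_k^2-D(f)}{|f|_k^2-\rho|f|_S^2}.\tag{8}$$

If $f_S=0$, then (W1) and (W3) give
$$D(f)\ge(cp/s_0^2-C\beta')K\sum_{j\in S}f_j^2\ge\rho|f|_S^2$$
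for small $s_0$. Hence $\gamma_2\le1-\rho$.

Now let $f$ be a tent function centered on $S$, with half-width $m|S|$. It fits on the ring because $pL^2\ge C$. For a large fixed $m$,
$$\frac{\rho|f|_S^2-D(f)}{|f|_k^2}\ge\frac{c\rho}m-\frac{Cp}{(s_0m)^2}-C\beta'\ge c'p .$$
By Eq. (8), $\gamma_1\ge(1-\rho)(1+c'p)$. So $\Delta\ge cp$.

It remains to bound $\kappa$. Let $\psi_{i_0}=1$. Since $(P\psi)_{i_0}\ge\gamma\ge1-\rho$, all but $8\rho K$ neighbors of $i_0$ have $\psi\ge1/2$. Each node within ring distance $K/4$ of $i_0$ is linked to at least $K/2$ of these nodes. The inequality $\psi\ge P\psi/2$ then gives $\psi\ge1/32$ on that arc.

The same inequality carries a lower bound from an arc of $\lfloor K/2\rfloor$ nodes to the next one, losing a constant factor. Thus $\kappa\le e^{CL}$. If $\log(L/\beta)\le L$, the hypotheses imply $\beta K/L\ge\tau^2$, and (W2) gives $\kappa\le CL/\beta$. In either case
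$$\log R\le C\big[\log\tau+\min\{L,\log(L/\beta)\}\big],$$
and Theorem 1 applies. ∎

*Proof of Theorem 2(b).* We show that a nonzero winding number forms early and then freezes, the scenario proposed for the nearest-neighbor ring in [4]. Here $M=\gamma P$ and $\kappa=1$. Let $P_0$ and $D_0$ be the versions of $P$ and $D$ for the unrewired ring. By (W1), $\|P-P_0\|\le C\tau^{-4}$.

*Step 1: the linear stage produces a Gaussian loop.* Define $T_0$ by $B(T_0)=B=\tau^{-2}$, and put $t_0=\gamma T_0\sim\tau$. Let $y_j=w_ju_j(0)$. Hoeffding's inequality gives $\|(P-P_0)y\|\le C\tau^{-2}\sqrt{\tau/K}$ whp. Also $\|e^{sP/2}-e^{sP_0/2}\|\le Cs\tau^{-4}e^{s/2}$. By Lemma 3,
$$z^\pm(T_0)=\mu_\pm\gamma^{-1}(e^{t_0P_0/2}-1)y+O(\tau^{-2}B).$$

The eigenvalues of $P_0$ are $\pi_\nu=K^{-1}\sum_{d=1}^K\cos(2\pi\nu d/N)$, for $-N/2<\nu\le N/2$. They satisfy
$$1-\pi_\nu\ge c\min(\nu^2/L^2,1),\qquad|\pi_\nu-\pi_{\nu'}|\le C|\nu^2-\nu'^2|/L^2,\qquad\sum_\nu\pi_\nu^2=L/2 .$$
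Put
$$\ell=L/\sqrt\tau,\qquad n=\lceil\ell\log\tau\rceil,\qquad\chi_\nu=e^{-t_0(1-\pi_\nu)/2},$$
$$b=\gamma^{-1}e^{t_0/2}\sqrt{\ell\,\mathbb Ew^2/N}\asymp\tau^{-3/4}B .$$
Using $|e^x-1|\le|x|e^{\max(x,0)}$ and Hoeffding's inequality, the modes $|\nu|>n$ contribute at most $b\tau^Ce^{-c\log^2\tau}$ whp.

For the other modes we use Yurinskii's coupling [19]. It states that a sum of independent centered vectors $X_j\in\mathbb R^d$ can be coupled to a centered Gaussian vector with the same covariance, within distance $3x$, except with probability $C\mathcal B(1+|\log\mathcal B|/d)$. Here $\mathcal B=dx^{-3}\sum_j\mathbb E|X_j|^3$.

Apply this to the normalized Fourier coefficients of $y$, with $d=4n+2$ and $x=N^{-1/10}$. Then $\mathcal B\le Cd^{5/2}N^{-1/5}$. We obtain independent standard complex Gaussians $g_\nu$ such that whp
$$z_j^\pm(T_0)=\mu_\pm b\big[\Xi(j/N)+O(\tau^{-5/4})\big],\qquad\Xi(x)=\ell^{-1/2}\sum_{|\nu|\le n}\chi_\nu g_\nu e^{2\pi i\nu x}.\tag{9}$$

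The variance of $\Xi(x)$ is bounded above and below. With $\Xi_j=\Xi(j/N)$, whp
$$\|\Xi\|\le\log\tau,\quad\|\Xi'\|\le2\pi n\log\tau,\quad\min|\Xi|\ge\frac1{n\log^2\tau},\quad\frac1N\sum_j|\Xi_j|^{-2}\le\log^2\tau .\tag{10}$$
The first two bounds follow from Gaussian tails on a grid of $Cn$ points and Bernstein's inequality for trigonometric polynomials. For the third, apply $\Pr(|\Xi(x)|\le s)\le Cs^2$ on a grid of $Cn^2\log^3\tau$ points. The failure probability is $O(1/\log\tau)$. The fourth follows from the third, Markov's inequality and $\mathbb E\min(|\Xi_j|^{-2},n^2\log^4\tau)\le C\log\tau$.

*Step 2: the winding number $q$ of $\Xi$ is whp nonzero.* For $1\le m\le\log\tau$, let $\Xi^{(m)}$ be defined as in Eq. (9) with $\chi_{\nu-m}$ in place of $\chi_\nu$. For $|\nu|\le n$ we have $|\log(\chi_{\nu-m}/\chi_\nu)|\le Cmn/\ell^2=o(1)$. The relative entropy between the laws of $\Xi^{(m)}$ and $\Xi$ is thus at most $Cm^2n^3/\ell^4=o(1)$. By Pinsker's inequality their total variation distance is $o(1)$.

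After relabeling the $g_\nu$, the loop $e^{2\pi imx}\Xi(x)$ differs from $\Xi^{(m)}$ in $2m$ terms, whose coefficients are at most $e^{-c\log^2\tau}$. By the lower bound in Eq. (10), the two loops whp have the same winding number. Hence $\Pr(q=0)\le\Pr(q=m)+o(1)$, uniformly in $m$. Averaging over $m$ gives $\Pr(q=0)\to0$.

*Step 3: saturation preserves the loop.* Put
$$e_j=\frac{\Xi_j}{|\Xi_j|},\qquad\eta_j=\frac{\log^3\tau}{\sqrt\tau\,|\Xi_j|},\qquad\epsilon=\tau^{-\delta/2}.$$
By Eq. (10), $\tau^{-1/2}\le\eta_j\le\epsilon/\log^2\tau$. Ring neighbors satisfy $\Xi_j/\Xi_i=1+o(\eta_i)$, and the relative error in Eq. (9) is $o(\eta_j)$. Define
$$\varphi_j^\pm=\arg(z_j^\pm\bar e_j),\qquad A_j^\pm=2\operatorname{artanh}|z_j^\pm|,\qquad G_d=\max_iA^+_{i+d}/A^+_i .$$
At $T_0$ we have $|z^+_j|\ge\tau^{-4}$ and $G_d\le\sqrt\tau$ for all $d$. For $|d|\le K$ we have $G_d=1+o(1)$.

We claim that the following bounds hold up to $T_1=T_0+C_1\log\tau$, for any fixed $C_1$:
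$$|\varphi_j^\pm|\le\eta_j\log^2\tau,\quad A_j^+\ge\tfrac12A_j^+(T_0),\quad\tfrac12\le\frac{A_j^-}{\mu A_j^+}\le2,\quad G_d\le2G_d(T_0).\tag{11}$$
While they hold, Lemma 2 gives
$$h_i=(P_0z^+)_i+O(\eta_i)\,(P_0|z^+|)_i .$$
Indeed, the relative errors from the negative oscillators, the rewiring and the closure are $O(p)$, $O(\tau^{-7/2})$ and $O(\tau^4K^{-1/20})$. With $\Phi=\max_j|\varphi_j^+|/\eta_j$, it follows that $|\arg(h_i\bar e_i)|\le(\Phi+C)\eta_i$. In polar form the equations for $z^\pm$ read
$$\dot A_i^\pm=\mu_\pm(1+O(\epsilon))\big(P_0\tanh(A^+/2)\big)_i,\tag{12}$$
$$\dot\varphi_i^\pm=\mu_\pm\frac{1+|z_i^\pm|^2}{2|z_i^\pm|}\,|h_i|\sin\big(\arg(h_i\bar e_i)-\varphi_i^\pm\big).$$

Equation (12) improves the two middle bounds in Eq. (11). At a node attaining $G_d$, use $\tanh(G_dx)\le G_d\tanh x$ and the translation invariance of $P_0$. This gives $\frac d{dt}\log G_d\le C\epsilon$, which improves the last bound.

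Since $|h_i|\le C|z_i^+|$, the angle equation gives $\dot\Phi\le C$. So $\Phi=O(\log\tau)$. The angle $\varphi_i^-$ always moves toward $\arg(h_i\bar e_i)$, so it is $O(\eta_i\log\tau)$ as well. All four bounds are strictly improved, which proves the claim.

By Eq. (12), $A_*=\min_jA_j^+$ satisfies $\dot A_*\ge\frac12\tanh(A_*/2)$. For large $C_1$ we therefore have $1-|z_j^\pm(T_1)|\le\tau^{-2}$. Lemma 2 now gives, at $T_1$,
$$\sum_jP_{ij}|u_j-e_i|^2\le C\eta_i^2\log^4\tau .\tag{13}$$
Also $|e_i-e_j|\le\eta_i$ for ring neighbors. Summing over $i$ and using the triangle inequality and Eq. (10),
$$D(u(T_1))\le CK\log^4\tau\sum_i\eta_i^2+C\tau^{-4}KN\le CK^2\,\frac{L\log^{12}\tau}{\tau}=o(K^2).$$

*Step 4: the winding number freezes.* By (W1), $D_0\le D+o(K^2)$. By (W3), $v_i\le CD/K^2+o(1)$. Lemma 4 then shows that $D(u(t))$ and $D_0(u(t))$ are $o(K^2)$, uniformly for $t\ge T_1$.

Consequently $U_i=(P_0u)_i$ has modulus $1-o(1)$ at all these times, while $|U_{i+1}-U_i|\le2/K$. The winding number of $U$ around the ring is well defined and constant in time. By Eq. (13) it equals $q$.

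*Step 5: every limit point has small order parameter.* A limit point is an equilibrium, so $u_i=\sigma_i\hat h_i$ with $\sigma_i=\pm1$. By (W3), $\hat h_i=U_i+o(1)$, and $U$ varies by $o(1)$ over any arc of $O(K)$ nodes. Call a node exceptional if it lies in $I$ or has $\sigma_i=-1$. By (W3) and Lemma 1, each such arc contains $o(K)$ exceptional nodes.

Lift $\arg\hat h_j$ to
$$\vartheta_j=\alpha j+\phi_j,\qquad\alpha=2\pi q/N,$$
where $\phi$ is periodic. After a rotation, $\phi$ has mean zero. Write $\nabla$ for the difference along a link. On ring links $\nabla\vartheta=o(1)$, and averaging gives $\alpha K=o(1)$. Moreover,
$$D_0(\vartheta)=D_*+D_0(\phi),\qquad D_*=N\sum_{d=1}^K\alpha^2d^2\ge cKN/L^2,$$
where the last bound uses $q\ne0$.

Put $\tilde w=\sigma w$. The definition of $\hat h$ gives $\sum_ja_{ij}\tilde w_i\tilde w_j\sin(\vartheta_j-\vartheta_i)=0$. Multiply by $\phi_i$ and sum over $i$. Then subtract the corresponding identity for the exact twist $\alpha j$ on the unrewired ring. The sine has slope at least $1/2$ near zero, so
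$$\tfrac12D_0(\phi)\le C\sum_{\mathcal E}|\nabla\vartheta|\,|\nabla\phi|+C\tau^{-4}K\sum_i|\phi_i| .\tag{14}$$
Here $\mathcal E$ is the set of ring links with an exceptional endpoint, and the last term accounts for rewiring. By (W3) on the whole ring, that term is at most $C\tau^{-4}L^2\sqrt{D_*D_0(\phi)}$.

Let $S_i$ be the arc of nodes within distance $2K$ of $i$. Each $\hat h_j$ is the direction of a local average of the $\hat h_l$, with bounded weights $\tilde w_l$. Comparing with the mean of $\vartheta$ on $S_i$ and using (W3), every ring link at $i$ satisfies
$$(\nabla\vartheta)^2\le CK^{-2}D_{S_i}(\vartheta)+C\tau^{-8}.$$
Each ring link lies in $S_i$ for only $o(K)$ exceptional nodes $i$. Hence
$$\sum_{\mathcal E}(\nabla\vartheta)^2\le o(1)D_0(\vartheta)+C\tau^{-8}KN=o\big(D_*+D_0(\phi)\big).$$
Equation (14) and the Cauchy–Schwarz inequality now give $D_0(\phi)=o(D_*)$.

Finally, $\sum_j\hat h_{j+d}=\sum_j\hat h_j$ implies
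$$|1-e^{i\alpha d}|\,\Big|\sum_j\hat h_j\Big|\le\sum_j|\phi_{j+d}-\phi_j| .$$
Square this and sum over $1\le d\le K$ to obtain
$$\Big|\frac1N\sum_j\hat h_j\Big|^2\le\frac{2D_0(\phi)}{D_*}=o(1).$$
Since $e^{i\theta_j}=\hat h_j$ at all but $o(N)$ nodes, $r=o(1)$ uniformly over the limit points. ∎

The two parts explain the role of the negative oscillators. When they are spread uniformly, they slow every mode by the same factor. Distant regions then choose their phases independently, and a twist is frozen in. When one arc is left free, it binds a single mode whose growth rate leads the others by order $p$. Over the ordering time $\log N$ this mode takes over, and the shortcuts carry its phase to the whole network.

## IV. CONCLUSION

We have proved that contrariety and inhibition can take a WS network from a vanishing order parameter to nearly perfect synchrony. A vanishing fraction of negative oscillators suffices, in both models and for every fixed $Q$. Order is reached by time $2\log N$ and persists for all later times. Since the gain comes from making the oscillators unequal, it is an instance of asymmetry-induced symmetry [20], the interpretation suggested in [13].

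The results have two limits. First, the degree must be large. Synchronization is proved for degrees down to a power $N^{1-c}$, while the comparison with the purely attractive network is proved for $N/K$ between $(\log N)^{1/2+\delta}$ and $(\log N)^{1-\delta}$. Second, our placement prevents defects from forming, whereas the simulations of [13] point to a weakening of defects by uniformly placed agents at degree $10$. Theorem 2(b) shows that uniform placement gives no gain in its range of parameters. Proving a gain for uniform placement at bounded degree remains open.
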